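\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\yh}{y_{\rm h}}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\Bh}{B_{\rm h}}
\newcommand{\alh}{\alpha_{\rm h}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\Gh}{G_{\rm h}}
\newcommand{\Gv}{G_{\rm v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
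\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp large time behavior for an anisotropic MHD system]
{Sharp large time behavior of large solutions to the 3D incompressible MHD system with horizontal magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D incompressible MHD system with full dissipation and horizontal magnetic diffusion. For small localized data in $H^5$, Y.~Li proved that $\|u(t)\|_{L^p}=O(t^{-\f98(1-\f1p)-\f12}\log t)$ and noted that this rate is not optimal. We find the optimal rate, for global strong solutions of arbitrary size with localized $H^3$ data. For all $1\le p\le\infty$ we show that $\|u(t)\|_{L^p}=O(t^{-\f32(1-\f1p)-\f12}\log t)$, and we identify the leading terms of $u$ and $\nabla u$. They are explicit functions of the vertical profile of the magnetic field. The rate, including the logarithm, is attained on an open and dense subset of the data that give global solutions. Under a horizontal moment condition we also obtain the second order expansion of the whole magnetic field, which was open for the horizontal components. Smallness is removed by means of a Lyapunov functional: the scaling invariant norm $\|(u,B)\|_{L^4_{\rm h}L^2_{\rm v}}$ does not increase once it is small. This also gives global existence for data that are small in this norm alone.
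\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Background and motivation}

We consider a viscous, incompressible, electrically conducting fluid in which the magnetic field diffuses only horizontally:
\begin{equation}\label{MHD}
\begin{cases}
\p_tu-\Delta u+u\cdot\nabla u-B\cdot\nabla B+\nabla P=0, & t>0,\ x\in\R^3,\\
\p_tB-\Dh B+u\cdot\nabla B-B\cdot\nabla u=0, & t>0,\ x\in\R^3,\\
\nabla\cdot u=\nabla\cdot B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field, $P$ the total pressure, and $\Dh=\p_1^2+\p_2^2$. We write $z=(u,B)$ and $z_0=(u_0,B_0)$. The earlier work related to this paper falls into three groups.

\begin{enumerate}[(i)]
\item \emph{Full diffusion.} For the viscous and resistive MHD system, see Sermange and Temam \cite{ST} for well-posedness and Schonbek, Schonbek and S\"uli \cite{SSS} for energy decay. Jung and Shin \cite{JS} recently obtained separate $L^2$ rates for $u$ and $B$. In a borderline case of their result, the Lorentz force produces a logarithm in the rate of $u$. For the Navier--Stokes equations, asymptotic profiles were derived by Fujigaki and Miyakawa \cite{FM}. Gallagher, Iftimie and Planchon \cite{GIP} showed that global strong solutions of any size decay and are stable.

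\item \emph{Horizontal diffusion.} The well-posedness theory of the Navier--Stokes equations with horizontal viscosity begins with Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. The $L^2$ decay of small solutions was proved by Ji, Wu and Yang \cite{JWY} and by Xu and Zhang \cite{XZ}; the latter found that incompressibility makes the third component decay faster. Fujii \cite{F} obtained $L^p$ rates and profiles. For a different anisotropic MHD system near a background field, Lin, Qian and Zhou \cite{LQZ} constructed global solutions with large vertical components.

\item \emph{System \eqref{MHD}.} The closest work is that of Li \cite{Li}. Assume that $z_0$ is small in $H^s\cap L^1(\R^2_{\xh};(W^{1,1}\cap W^{1,\infty})(\R_{x_3}))$ with $s\ge5$, and that $|x|u_0$ and $\nh u_0$ are small in $L^1$. Then \cite[Theorem 1.3]{Li} gives the linear decay rates and the leading term of $B$, together with
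\begin{equation}\label{Lirate}
\|\nabla^\alpha u(t)\|_{L^p}=O\big(t^{-\f98(1-\f1p)-\f{1+|\alpha|}2}\log t\big),\qquad 1\le p\le\infty,\quad|\alpha|\le1 .
\end{equation}
For $s\ge9$ and weighted data, \cite[Theorem 1.6]{Li} gives a second order expansion of $B_3$.
\end{enumerate}

Li points out that \eqref{Lirate} is not optimal, and that the method can at best bring $\f98$ close to $\f76$ \cite[Section 6]{Li}. A rate of convergence of $\Bh$ to its profile is also left open \cite[Remark 1.7]{Li}. We are not aware of later progress on these two questions. We answer both, and we do so without smallness.

The obstacle for large solutions is that the energy identity gives no information on $\p_3\Bh$. Leray's argument \cite{Le}, which waits until the solution is small in a norm that controls regularity, therefore cannot be run in $H^1$. It is not even clear beforehand that a global solution stays bounded in $H^1$.

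\subsection{The main results}

We write $\|f\|_{p,q}$ for the norm of $L^p_{\rm h}L^q_{\rm v}=L^p(\R^2_{\xh};L^q(\R_{x_3}))$, and $\|f\|_p=\|f\|_{p,p}$. We collect the dissipated derivatives in
\[
Dz=(\nabla u,\nh B).
\]
Let $k\ge2$ be an integer and let $z_0\in H^k$ be divergence free. Then \eqref{MHD} has a unique maximal strong solution, with lifespan $T^*$, such that $z\in L^\infty(0,T;H^k)$ and $Dz\in L^2(0,T;H^k)$ for all $T<T^*$; see Proposition \ref{local}. Our first theorem overcomes the obstacle described above.

\begin{thm}\label{thm1}
There are absolute constants $\epsilon_0,C_*,C>0$ with the following properties. Let $k\ge2$, let $z_0\in H^k$ be divergence free, and put $T_0=C_*\|z_0\|_2^4$.
\begin{enumerate}[(1)]
\item If $\|z_0\|_{4,2}\le\epsilon_0$, or if $T^*>T_0$, then $T^*=\infty$.
\item If $T^*=\infty$, then $z\in L^\infty(0,\infty;H^k)$ and $Dz\in L^2(0,\infty;H^k)$. Moreover, $\|\nabla z(t)\|_2\le C\|\nabla z(s)\|_2$ for $t\ge s\ge T_0$.
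\end{enumerate}
\end{thm}

\begin{rem}
The norm $\|z_0\|_{4,2}$ is invariant under the scaling $z_0\mapsto\lambda z_0(\lambda\,\cdot)$ of \eqref{MHD}, and it involves no derivatives. It is small whenever $\|z_0\|_2\|\nh z_0\|_2$ is small, however large $\p_3z_0$ may be.
\end{rem}

Let $\cX$ be the space of divergence free pairs $z_0$ with finite norm
\[
\|z_0\|_{\cX}=\|z_0\|_{H^3}+\|(1+|x|)u_0\|_1+\sum_{j=0}^1\big(\|\p_3^jB_0\|_{1,1}+\|\p_3^jB_0\|_{1,\infty}\big),
\]
and let $\cG$ be the set of $z_0\in\cX$ with $T^*=\infty$. This set contains all data of \cite[Theorem 1.3]{Li}, and all $z_0\in\cX$ with $\|z_0\|_{4,2}\le\epsilon_0$. Put $N=B\cdot\nabla u-u\cdot\nabla B$ and define
\begin{equation}\label{defb}
\begin{gathered}
b(x_3)=\int_{\R^2}B_0(\yh,x_3)\,d\yh+\int_0^\infty\!\!\int_{\R^2}N(s,\yh,x_3)\,d\yh\,ds,\\
\beta(x_3)=\int_{-\infty}^{x_3}b_{\rm h}(y_3)\,dy_3,\qquad M=\int_\R b\otimes b\,dx_3 .
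\end{gathered}
\end{equation}
We denote by $G$, $\Gh$ and $\Gv$ the heat kernels in $x$, $\xh$ and $x_3$, and by $\PP$ the Helmholtz projection. Throughout the paper,
\[
\gamma=\gamma(p,\alpha)=\f32\Big(1-\f1p\Big)+\f{1+|\alpha|}2 .
\]
The next theorem is our main result.

\begin{thm}\label{thm2}
Let $z_0\in\cG$. Then $b\in(W^{1,1}\cap W^{1,\infty})(\R)$, $b_3=0$ and $\int_\R b\,dx_3=0$. The following statements hold for all $1\le p\le\infty$ and all $\alpha=(\alh,\alpha_3)$ with $|\alpha|\le1$.
\begin{enumerate}[(1)]
\item There is a constant $C$, depending on the solution, such that for $t\ge2$
\begin{gather}
\|\nabla^\alpha\Bh(t)\|_p\le Ct^{-(1-\f1p)-\f{|\alh|}2},\qquad
\|\nh^{\alh}B_3(t)\|_p\le Ct^{-\f32(1-\f1p)-\f{|\alh|}2},\label{decB}\\
\|\nabla^\alpha u(t)\|_p\le Ct^{-\f32(1-\f1p)-\f{1+|\alpha|}2}\log t.\label{decu}
\end{gather}
\item The asymptotic profiles are given by
\begin{gather}
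\lim_{t\to\infty}t^{(1-\f1p)+\f{|\alh|}2}\big\|\nabla^\alpha\big(B(t)-\Gh(t)b\big)\big\|_p=0,\label{profB}\\
\lim_{t\to\infty}t^{(1-\f1p)+\f12}\big\|B_3(t)+\beta\cdot\nh\Gh(t)\big\|_{p,\infty}=0,\label{profB3}\\
\lim_{t\to\infty}\f{t^{\gamma}}{\log t}\Big\|\nabla^\alpha\Big(u(t)-\f{\log t}{8\pi}\,\PP\big(M\nabla G(t)\big)\Big)\Big\|_p=0.\label{profu}
\end{gather}
Also $t^{\f32(1-\f1p)}\|B_3(t)\|_p\to0$ if $p<\infty$.
\item If $b\not\equiv0$, then for each $i=1,2,3$ the limit $\displaystyle\lim_{t\to\infty}\f{t^\gamma}{\log t}\|\nabla^\alpha u_i(t)\|_p$ exists and is positive.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(1)]
\item Compared with \eqref{Lirate}, the rate of $u$ improves from $t^{-17/16}\log t$ to $t^{-5/4}\log t$ in $L^2$, and from $t^{-13/8}\log t$ to $t^{-2}\log t$ in $L^\infty$. In $L^1$ the two upper bounds agree, and the profile and the lower bound are new.
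\item Since $\int N_{\rm h}\,d\yh=\int\p_3(B_3\uh-u_3\Bh)\,d\yh$, the profile $\Gh b$ is the one found for small data in \cite{Li}. The rates \eqref{decB} are also those of \cite{Li}, where the constants are proportional to the small norm of the data.
\item We assume only that the solution exists for all time. No bound that is uniform in time is assumed.
\item The restriction $|\alpha|\le1$ is necessary. If $b\not\equiv0$ and $p>1$, then \eqref{decu} fails for $\Delta u$; see Section \ref{con}.
\end{enumerate}
\end{rem}

The case $b\not\equiv0$ is the typical one, so \eqref{decu} cannot be improved.

\begin{thm}\label{thm3}
The set $\cG$ is open in $\cX$, and $\{z_0\in\cG:b\not\equiv0\}$ is open and dense in $\cG$. The latter set contains data with $u_0=0$ and $B_0\in C_c^\infty$ that are arbitrarily small in $\cX\cap H^s$, for any given $s$.
\end{thm}

Finally, under the moment condition of \cite[Theorem 1.6]{Li}, we expand all three components of $B$ to second order.

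\begin{thm}\label{thm4}
Let $z_0\in\cG$ and $|\xh|B_0\in L^1_{\rm h}L^1_{\rm v}\cap L^1_{\rm h}L^\infty_{\rm v}$. Then
\[
c^{(j)}(x_3)=\int_{\R^2}y_jB_0(\yh,x_3)\,d\yh+\int_0^\infty\!\!\int_{\R^2}y_jN(s,\yh,x_3)\,d\yh\,ds,\qquad j=1,2,
\]
belong to $(L^1\cap L^\infty)(\R)$, and the following statements hold for $1\le p\le\infty$.
\begin{enumerate}[(1)]
\item We have
\begin{equation}\label{second}
\lim_{t\to\infty}t^{(1-\f1p)+\f12}\Big\|B(t)-\Gh(t)b+\sum_{j=1}^2\p_j\Gh(t)\,c^{(j)}\Big\|_p=0.
\end{equation}
\item For $|\alpha|\le1$, we have $\|\nabla^\alpha u(t)\|_p=O(t^{-\gamma})$ if and only if $b\equiv0$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm2} has four steps.
\begin{itemize}
\item We integrate the local energy identity in $x_3$. This gives a 2D parabolic equation for $e=\int|z|^2dx_3$. The norm $\|e\|_{L^2(\R^2)}$ becomes small at some time and does not increase afterwards. Its dissipation controls the growth of $\|\nabla z\|_2$.
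\item We prove that the energy decays like $t^{-1}$. The term $u_3\p_3B$ is critical in this step. We control it by using that the force acting on $u_3$ involves only dissipated derivatives.
\item We deduce the profiles of $B$ and $\nabla B$ in mixed norms.
\item The magnetic stress satisfies $\int B\otimes B\,dx=\f{M}{8\pi t}+o(t^{-1})$, and its time integral gives the logarithm. The Lorentz force is concentrated in a horizontal layer, so we measure it in $L^\infty_{\rm h}L^1_{\rm v}$. This recovers the decay lost in \eqref{Lirate}.
\end{itemize}
The new ingredients are in the first, second and fourth steps. The mixed norm framework of the third step follows \cite{F,Li}, the use of incompressibility for $B_3$ goes back to \cite{XZ}, and the splitting of Duhamel integrals follows \cite{FM}.

Section \ref{lin} contains the linear estimates. Theorem \ref{thm1} is proved in Section \ref{unif}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{large}, and Theorem \ref{thm4} in Section \ref{high}. Section \ref{con} discusses the limits of the results, and the Appendix contains the local theory.

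\medskip
\noindent\textbf{Notations.} We write $v_{\rm h}=(v_1,v_2)$, $\nh=(\p_1,\p_2)$ and $\jb t=1+t$, and $(\cdot\,|\,\cdot)$ is the $L^2$ inner product. For a function of $\xh$ alone, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. The symbols $O$ and $o$ refer to $t\to\infty$. Time integrals in mixed norms are estimated by Minkowski's inequality. Constants $C$ are absolute in Section \ref{unif}. From Section \ref{large} on they may depend on the solution, unless stated otherwise.

\section{Linear estimates}\label{lin}

\subsection{Preliminary lemmas}

We shall use
\begin{equation}\label{aniso}
\|f\|_{2,\infty}\le\|f\|_2^{\f12}\|\p_3f\|_2^{\f12},\qquad
\|f\|_{4,2}\le C\|f\|_2^{\f12}\|\nh f\|_2^{\f12}.
\end{equation}
The first inequality follows from $\|\varphi\|_{L^\infty(\R)}^2\le\|\varphi\|_{L^2}\|\varphi'\|_{L^2}$. The second is Ladyzhenskaya's inequality for the function $\xh\mapsto\|f(\xh,\cdot)\|_{L^2}$. By \eqref{aniso} and the Sobolev embeddings in $\R^2$ and $\R^3$,
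\begin{equation}\label{emb}
\|f\|_{2,q}\le C\|f\|_{H^1},\qquad\|f\|_{\infty,q}\le C\|f\|_{H^2},\qquad2\le q\le\infty.
\end{equation}
If $v\in L^1(\R^3)$ is divergence free, then $\widehat v$ is continuous and $\xi\cdot\widehat v(\xi)=0$. Hence
\begin{equation}\label{mean}
\int_{\R^3}v\,dx=0,\qquad\int_{\R^2}v_3(\xh,\cdot)\,d\xh=0.
\end{equation}

\begin{lemm}\label{kernel}
Let $1\le r\le p\le\infty$, $1\le m\le q\le\infty$, $t>0$, and let $j\ge0$ be an integer.
\begin{enumerate}[(1)]
\item We have $\|\nh^je^{t\Dh}f\|_{p,q}\le Ct^{-\f j2-(\f1r-\f1p)}\|f\|_{r,q}$.
\item The kernels of $\nabla^je^{t\Delta}$, $\nabla^{j+2}\Delta^{-1}e^{t\Delta}$ and $\nabla^j\PP e^{t\Delta}$ are bounded by $C(\sqrt t+|x|)^{-3-j}$. If $j\ge1$ or $(r,m)\ne(p,q)$, then
\[
\big\|(\sqrt t+|x|)^{-3-j}*|f|\big\|_{p,q}\le Ct^{-\f j2-(\f1r-\f1p)-\f12(\f1m-\f1q)}\|f\|_{r,m}.
\]
\item If $\nabla\cdot u_0=0$ and $(1+|x|)u_0\in L^1$, then
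\[
t^{\f{1+j}2}\|\nabla^je^{t\Delta}u_0\|_{p,q}+\big\||x|e^{t\Delta}u_0\big\|_{p,q}\le Ct^{-(1-\f1p)-\f12(1-\f1q)}\big\||x|u_0\big\|_1 .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is Young's inequality. The kernel of $\nabla^{j+2}\Delta^{-1}e^{t\Delta}$ is $-\int_t^\infty\nabla^{j+2}G(s)\,ds$, which gives the pointwise bounds in (2). The function $(1+|x|)^{-3-j}$ belongs to $L^a_{\rm h}L^c_{\rm v}$ for all $1\le a,c\le\infty$, except when $j=0$ and $a=c=1$. Scaling and Young's inequality in each group of variables finish the proof of (2). By \eqref{mean},
\[
e^{t\Delta}u_0=\int_{\R^3}\big(G(t,\cdot-y)-G(t)\big)u_0(y)\,dy,
\]
which bounds the first term in (3). For the second, use $x_ie^{t\Delta}u_0=e^{t\Delta}(x_iu_0)-2t\p_ie^{t\Delta}u_0$.
\end{proof}

\subsection{The horizontal heat equation with a source}

The next lemma is a version of arguments in \cite{FM,F,Li}.

\begin{lemm}\label{heat}
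Let $1\le q\le\infty$, $\delta>0$ and $f_0\in L^1_{\rm h}L^q_{\rm v}$. Suppose that $\|n(t)\|_{1,q}\le C\jb t^{-1-\delta}$ and $\|n(t)\|_{2,q}\le C$. Put
\[
f(t)=e^{t\Dh}f_0+\int_0^te^{(t-s)\Dh}n(s)\,ds,\qquad
m=\int_{\R^2}f_0\,d\yh+\int_0^\infty\!\!\int_{\R^2}n\,d\yh\,ds .
\]
Then the following statements hold for $1\le p\le\infty$.
\begin{enumerate}[(1)]
\item $\|f(t)-\Gh(t)m\|_{p,q}=o(t^{-(1-\f1p)})$.
\item If $\|n(t)\|_{\infty,q}=o(t^{-2})$, then $\|\nh(f(t)-\Gh(t)m)\|_{p,q}=o(t^{-(1-\f1p)-\f12})$.
\item Suppose that $\||\xh|f_0\|_{1,q}+\int_0^\infty\||\xh|n\|_{1,q}\,ds<\infty$ and that $\|n(t)\|_{r,q}\le C\jb t^{-(1-\f1r)-\f74}$ for $r=1,\infty$. Define $m^{(j)}$ like $m$, with the factor $y_j$ in both integrals. Then
\[
\Big\|f(t)-\Gh(t)m+\sum_{j=1}^2\p_j\Gh(t)m^{(j)}\Big\|_{p,q}=o\big(t^{-(1-\f1p)-\f12}\big).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
By interpolation we may take $p\in\{1,\infty\}$. For $0\le s\le t/2$ put
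\[
\Theta(s,\yh)=\Gh(t-s,\cdot-\yh)-\Gh(t),\qquad\theta=\f{|\yh|+\sqrt s}{\sqrt t}.
\]
Scaling and Taylor's formula give
\[
\|\nh^j\Theta\|_p\le Ct^{-(1-\f1p)-\f j2}\min\{1,\theta\},\qquad
\|\Theta+\yh\cdot\nh\Gh(t)\|_p\le Ct^{-(1-\f1p)}\min\{\theta,\theta^2\}.
\]
We decompose
\begin{align*}
f(t)-\Gh(t)m={}&\int\Theta(0,\yh)f_0(\yh,x_3)\,d\yh+\int_0^{t/2}\!\!\int\Theta(s,\yh)n(s,\yh,x_3)\,d\yh\,ds\\
&-\Gh(t)\int_{t/2}^\infty\!\int n\,d\yh\,ds+\int_{t/2}^te^{(t-s)\Dh}n(s)\,ds.
\end{align*}
In (1) and (2), the first three terms have the required size by dominated convergence. For $p=1$, the last term is $O(t^{-\delta})$ and its horizontal gradient is $O(t^{-\f12-\delta})$. For $p=\infty$ and $1<r<2$, the last term is bounded by
\[
C\int_{t/2}^t(t-s)^{-\f1r}\|n(s)\|_{r,q}\,ds\le Ct^{1-\f1r-(1+\delta)(\f2r-1)},
\]
which is $o(t^{-1})$ if $r$ is close to $1$. In case (2), its horizontal gradient is bounded by $Ct^{\f12}\sup_{s\ge t/2}\|n(s)\|_{\infty,q}=o(t^{-\f32})$.

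For (3), add $\sum_j\p_j\Gh(t)m^{(j)}$ to the decomposition. This replaces $\Theta$ by $\Theta+\yh\cdot\nh\Gh(t)$ in the first two terms. Dominated convergence applies to them because $\int_0^\infty\|(|\xh|+\sqrt s)n\|_{1,q}\,ds<\infty$. The third and fourth terms are $O(t^{-(1-\f1p)-\f34})$. The additional term $\sum_j\p_j\Gh(t)\int_{t/2}^\infty\!\int y_jn\,d\yh\,ds$ is $o(t^{-(1-\f1p)-\f12})$.
\end{proof}

\section{Uniform bounds for global solutions}\label{unif}

\subsection{Reformulation of the equations}

Let $z$ be a strong solution with $k\ge2$. Put $F=B\otimes B-u\otimes u$, and let $\Gamma(t)$ be the kernel of $e^{t\Delta}\PP\nabla\cdot$. Then
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0+\int_0^t\Gamma(t-s)*F(s)\,ds,\qquad
B(t)=e^{t\Dh}B_0+\int_0^te^{(t-s)\Dh}N(s)\,ds.
\end{equation}
We introduce the vertically integrated densities
\[
e(t,\xh)=\int_\R|z|^2dx_3,\qquad\rho(t,\xh)=\int_\R|Dz|^2dx_3,
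\]
and the quantities
\[
E(t)=\int_{\R^2}e\,d\xh,\qquad\cD(t)=\int_{\R^2}\rho\,d\xh,\qquad\cK(t)=\int_{\R^2}e\rho\,d\xh .
\]
Multiply the two equations of \eqref{MHD} by $2u$ and $2B$, add them, and integrate in $x_3$. This gives
\begin{equation}\label{eeq}
\p_te-\Dh e+2\rho=-\nh\cdot J,\qquad J=\int_\R\big(|z|^2\uh+2P\uh-2(u\cdot B)\Bh\big)\,dx_3 .
\end{equation}
The energy identity and \eqref{aniso} read
\begin{equation}\label{energy}
E'=-2\cD,\qquad\|e\|_2=\|z\|_{4,2}^2\le C(E\cD)^{\f12}.
\end{equation}
The pressure satisfies $\Delta P=\sum_{i,j}\p_i\p_jF_{ij}=\nabla\cdot g$, where
\[
g_i=\sum_{j=1}^2\p_jF_{ij}\quad(i=1,2),\qquad g_3=2\sum_{j=1}^2\p_jF_{3j}+\p_3F_{33}.
\]
The only vertical derivative of $B$ in $g$ or in $(\nabla\cdot F)_3$ is $\p_3B_3=-\nh\cdot\Bh$. Therefore
\begin{equation}\label{gbound}
|g|+|(\nabla\cdot F)_3|\le C|z||Dz|,\qquad
\big\||z||Dz|\big\|_1\le(E\cD)^{\f12},\qquad\big\||z||Dz|\big\|_{2,1}\le\cK^{\f12}.
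\end{equation}
Finally, $\|u(\xh,\cdot)\|_{L^\infty}^4\le e\rho$, so
\begin{equation}\label{U}
\|u\|_{4,\infty}\le\cK^{\f14}.
\end{equation}

\subsection{Two differential inequalities}

\begin{lemm}\label{lyap}
There is an absolute constant $C_0$ such that
\[
\f{d}{dt}\|e\|_2^2+4\cK\le C_0\|e\|_2\,\cK .
\]
\end{lemm}

\begin{proof}
We have $|P|\le C|x|^{-2}*|g|$, and the $L^2(\R_{x_3})$ norm of $|x|^{-2}$ equals $C|\xh|^{-\f32}$. Young's inequality in $x_3$ gives
\[
\|P(\xh,\cdot)\|_{L^2}\le C\int_{\R^2}|\xh-\yh|^{-\f32}\|g(\yh,\cdot)\|_{L^1}\,d\yh .
\]
By the Hardy--Littlewood--Sobolev inequality in $\R^2$ and \eqref{gbound},
\[
\|P\|_{4,2}\le C\|g\|_{2,1}\le C\cK^{\f12}.
\]
Since $|\nh e|\le2(e\rho)^{\f12}$, Ladyzhenskaya's inequality gives $\|e\|_4\le C\|e\|_2^{\f12}\cK^{\f14}$. Together with \eqref{U}, these bounds yield
\[
\|J\|_2\le3\|u\|_{4,\infty}\|e\|_4+2\|P\|_{4,2}\|u\|_{4,2}\le C\|e\|_2^{\f12}\cK^{\f12}.
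\]
By \eqref{emb}, $e$ and $\p_te$ are bounded in $H^1(\R^2)$ and $L^2(\R^2)$ respectively, locally in time. We may thus test \eqref{eeq} with $e$ and obtain
\[
\f12\f d{dt}\|e\|_2^2+\|\nh e\|_2^2+2\cK\le\|\nh e\|_2^2+\f14\|J\|_2^2 .\qedhere
\]
\end{proof}

The dissipation $\cK$ does not contain $\p_3\Bh$. Nevertheless it controls the growth of the full gradient.

\begin{lemm}\label{H1}
Let $Y=\|\nabla z\|_2^2$ and $H=\|\nabla Dz\|_2^2$. Then $Y'+H\le C\cK Y$.
\end{lemm}

\begin{proof}
The function $\rho$ does not depend on $x_3$, and $|\nh\rho^{\f12}|\le\|\nabla Dz(\xh,\cdot)\|_{L^2}$. Integration by parts gives
\begin{equation}\label{rho}
\begin{split}
\int_{\R^2}\rho^{\f32}d\xh&=\int_{\R^3}\rho^{\f12}|Dz|^2dx\\
&=-\int_{\R^3}\rho^{\f12}(u\cdot\Delta u+B\cdot\Dh B)\,dx-\sum_{j=1}^2\int_{\R^3}\p_j(\rho^{\f12})\,z\cdot\p_jz\,dx
\le C\cK^{\f12}H^{\f12}.
\end{split}
\end{equation}
With summation over repeated indices, the $\dot H^1$ energy identity is
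\begin{align*}
\f12Y'+H=\int_{\R^3}\big(&-\p_lu_j\,\p_ju_i\,\p_lu_i+\p_lB_j\,\p_jB_i\,\p_lu_i\\
&-\p_lu_j\,\p_jB_i\,\p_lB_i+\p_lB_j\,\p_ju_i\,\p_lB_i\big)\,dx .
\end{align*}
All entries of $\nabla z$ other than $\p_3B_1$ and $\p_3B_2$ are bounded by $C|Dz|$. The monomials containing two of these exceptional entries add up to
\[
(\nh\cdot\uh)|\p_3\Bh|^2+\sum_{i,j=1}^2\p_ju_i\,\p_3B_j\,\p_3B_i .
\]
We integrate them by parts in $\xh$. By \eqref{U}, their contribution is at most
\[
C\|u\|_{4,\infty}\|\p_3B\|_{4,2}\|\nh\p_3B\|_2\le C\cK^{\f14}H^{\f12}\|\nabla z\|_{4,2}.
\]
Every other monomial is bounded by $C|\nabla u||Dz||\nabla z|$. For fixed $\xh$ we have $\|\nabla u\|_{L^\infty_{\rm v}}\le\rho^{\f14}\|\p_3\nabla u\|_{L^2_{\rm v}}^{\f12}$. H\"older's inequality in $\xh$, with exponents $2,4,4$, and \eqref{rho} give
\[
\int_{\R^3}|\nabla u||Dz||\nabla z|\,dx\le\|\rho^{\f34}\|_2\,H^{\f14}\|\nabla z\|_{4,2}\le C\cK^{\f14}H^{\f12}\|\nabla z\|_{4,2}.
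\]
By \eqref{aniso}, $\|\nabla z\|_{4,2}\le CY^{\f14}H^{\f14}$. Hence $\f12Y'+H\le C(\cK Y)^{\f14}H^{\f34}$, and Young's inequality ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Suppose that $C_0\|e(t_0)\|_2\le1$ for some $t_0<T^*$. By Lemma \ref{lyap} and continuity,
\begin{equation}\label{mono}
\|e(t)\|_2^2+2\int_s^t\cK\,d\tau\le\|e(s)\|_2^2,\qquad t_0\le s\le t<T^*.
\end{equation}
Lemma \ref{H1} and Gronwall's inequality then give $Y(t)+\int_s^tH\,d\tau\le CY(s)$ in the same range. Thus $\int_0^{T^*}\|Dz\|_{H^1}^2dt<\infty$. Proposition \ref{local} shows that $T^*=\infty$ and gives the uniform $H^k$ bounds.

If $\|z_0\|_{4,2}\le\epsilon_0:=C_0^{-1/2}$, we take $t_0=0$. In general, \eqref{energy} gives $\int_0^{T^*}\|e\|_2^2\,dt\le C_1E(0)^2$ with an absolute constant $C_1$. Put $C_*=C_0^2C_1$. If $T^*>T_0$, a suitable $t_0\le T_0$ therefore exists. This proves the theorem. It also shows that every global solution satisfies \eqref{mono} for $t\ge s\ge T_0$. \qed

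\section{Large time behavior of global solutions}\label{large}

\subsection{Decay of the energy}

\begin{prop}\label{L2}
Let $z$ be a global strong solution with $k\ge2$, and suppose that
\[
\sup_{t\ge0}\|z(t)\|_{H^1}+\|(1+|x|)u_0\|_1+\|B_0\|_{1,2}\le L .
\]
Then, with $C$ depending only on $L$, we have for $t\ge0$
\begin{equation}\label{L2dec}
E(t)\le C\jb t^{-1},\qquad\|u(t)\|_2\le C\jb t^{-\f54}\log(2+t),\qquad\int_t^\infty\|N\|_{1,2}\,ds\le C\jb t^{-\f1{16}}.
\end{equation}
\end{prop}

\begin{proof}
Put $T_1=4+4C_*L^4$ and
\[
a=E^{\f14}\cD^{\f12},\qquad A(t)=1+\int_0^ta\,ds,\qquad V=\|u_3\|_{2,\infty}.
\]
By \eqref{aniso}, $V\le\|z\|_{2,\infty}\le CE^{\f14}\le C$. Since $|N|\le C|z||Dz|+|u_3||\p_3B|$, we have
\begin{equation}\label{NaV}
\|N\|_{1,2}\le C(a+V).
\end{equation}

\emph{Step 1: the vertical velocity.} We have $(\PP\nabla\cdot F)_3=(\nabla\cdot F)_3-\p_3\Delta^{-1}\nabla\cdot g$. Lemma \ref{kernel}(2) and \eqref{gbound} give
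\[
\|(\Gamma(\sigma)*F)_3\|_{2,\infty}\le C\min\big\{\sigma^{-\f32}E,\ \sigma^{-1}(E\cD)^{\f12},\ \sigma^{-\f12}\cK^{\f12}\big\}.
\]
Note that $(E\cD)^{\f12}\le Ca$. By \eqref{duh} and Lemma \ref{kernel}(3),
\[
V(t)\le Ct^{-\f32}+C\min\Big\{t^{-\f32}\int_0^{t/2}E\,ds,\ t^{-1}A(t/2)\Big\}+C\int_{t/2}^t(t-s)^{-\f12}\cK^{\f12}ds .
\]
We integrate over $[T,2T]$, where $T\ge T_1$. By the Cauchy--Schwarz inequality, \eqref{mono} and \eqref{energy}, the last term contributes at most
\[
CT^{\f12}\int_{T/2}^{2T}\cK^{\f12}ds\le CT\|e(T/2)\|_2\le C\int_{T/4}^{T/2}\|e\|_2\,ds\le C\int_{T/4}^{T/2}a\,ds .
\]
We obtain the two bounds
\begin{align}
\int_T^{2T}V\,dt&\le CA(T),\label{V1}\\
\int_T^{2T}V\,dt&\le CT^{-\f12}\Big(1+\int_0^TE\,ds\Big)+C\int_{T/4}^{T/2}a\,ds.\label{V2}
\end{align}
Sum \eqref{V1} over $T=2^jT_1\le t$. Since $A$ is nondecreasing, \eqref{duh} and \eqref{NaV} give
\begin{equation}\label{B12}
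\|B(t)\|_{1,2}\le C\Big(A(t)+\int_1^tA(s)\f{ds}s\Big),\qquad t\ge1.
\end{equation}

\emph{Step 2: a Nash inequality.} Let $[f]=\sup_{\xi_{\rm h}}\|\widehat f(\xi_{\rm h},\cdot)\|_{L^2(\R)}$, so that $[f]\le C\|f\|_{1,2}$. As in \cite{Na}, split the frequencies at $|\xi_{\rm h}|=r$ to get $\|f\|_2^2\le Cr^2[f]^2+r^{-2}\|\nh f\|_2^2$. Optimizing in $r$ gives
\begin{equation}\label{nash}
E\le C[z]\,\cD^{\f12}.
\end{equation}
Since $|\widehat F|\le CE$, the first formula in \eqref{duh} gives
\begin{equation}\label{ulow}
[u(t)]\le Ct^{-\f14}+C\int_0^t(t-s)^{-\f34}E(s)\,ds.
\end{equation}
We claim that, for $0<\delta<\f12$,
\begin{equation}\label{claim}
[u(t)]\le Ct^\delta\ \text{ for }t\ge1\qquad\Longrightarrow\qquad E(t)\le C\jb t^{2\delta-1}.
\end{equation}
As $E$ is nonincreasing, it suffices to argue on the interval where $E>0$. For $t\ge1$ set
\[
W(t)=t^\delta+A(t)+\delta\int_1^tA(s)\f{ds}s .
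\]
By \eqref{B12} and the hypothesis, $[z]\le CW$. Hence \eqref{nash} gives $a=E^{-\f34}E\cD^{\f12}\le CWE^{-\f34}\cD$, and so
\[
W'=\f\delta t\,(t^\delta+A)+a\le\Big(\f\delta t+CE^{-\f34}\cD\Big)W .
\]
The energy identity gives $\int E^{-\f34}\cD\,dt\le2E(0)^{\f14}$. Therefore $W\le Ct^\delta$. Now \eqref{nash} yields $(1/E)'=2\cD/E^2\ge C^{-1}t^{-2\delta}$, which proves \eqref{claim}.

\emph{Step 3: iteration.} Since $E\le C$, \eqref{ulow} allows $\delta=\f14$ in \eqref{claim}, and we get $E\le C\jb t^{-\f12}$. Then \eqref{ulow} shows that $[u(t)]\le C$ for $t\ge1$. Taking $\delta=\f18$, we get $E\le C\jb t^{-\f34}$. Consequently
\[
\int_T^{2T}a\,dt\le T^{\f12}E(T)^{\f34}\le CT^{-\f1{16}},\qquad T\ge1 .
\]
By \eqref{V2}, $V$ satisfies the same bound. A dyadic summation and \eqref{NaV} prove the third estimate in \eqref{L2dec}. It follows that $\|B(t)\|_{1,2}\le C$, and so $[z(t)]\le C$ for $t\ge1$. Then \eqref{nash} gives $(1/E)'\ge C^{-1}$, which is the first estimate.

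For $t\ge T_1/2$, \eqref{mono} and \eqref{energy} now give
\[
\|F(t)\|_{2,1}\le C\|e(t)\|_2\le\f Ct\int_{t/2}^t(E\cD)^{\f12}ds\le Ct^{-\f12}E(t/2)\le Ct^{-\f32}.
\]
Thus, for $t\ge T_1$, Lemma \ref{kernel} gives
\[
\|u(t)\|_2\le Ct^{-\f54}\Big(1+\int_0^{t/2}E\,ds\Big)+C\int_{t/2}^t(t-s)^{-\f34}\|F\|_{2,1}\,ds\le Ct^{-\f54}\log t.\qedhere
\]
\end{proof}

\subsection{Decay estimates for the magnetic field}

From now on $z_0\in\cG$. By Theorem \ref{thm1}, $\|z(t)\|_{H^3}\le C$. Proposition \ref{L2} applies and gives
\begin{equation}\label{start}
\|u(t)\|_2\le C\jb t^{-\f65},\qquad\|B(t)\|_2\le C\jb t^{-\f12}.
\end{equation}

\begin{lemm}\label{Nlem}
For $j=0,1$ and $1\le q\le\infty$,
\begin{equation}\label{Ndec}
\|u(t)\|_{H^3}+\|\p_3^jN(t)\|_{1,q}+\|\p_3^jN(t)\|_{2,q}+\|N(t)\|_{\infty,q}\le C\jb t^{-\f{21}{20}}.
\end{equation}
\end{lemm}

\begin{proof}
Each term of $\p_3^jN$ is the product of a derivative of $u$ and a derivative of $B$. One factor has order at most $1$ and the other has order at most $1+j$. We put both factors in $L^{2q}_{\rm v}$ and use \eqref{emb}. This bounds the three norms of $N$ in \eqref{Ndec} by $C\|u\|_{H^3}\|B\|_{H^3}$. In particular these norms are bounded, and it remains to estimate $\|u\|_{H^3}$.

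By \eqref{aniso} and interpolation,
\[
\|f\|_{2,\infty}\le C\|f\|_2^{\f56}\|f\|_{H^3}^{\f16},\qquad\|\nabla f\|_{2,\infty}+\|f\|_\infty\le C\|f\|_2^{\f12}\|f\|_{H^3}^{\f12}.
\]
Hence \eqref{start} gives $\|u\|_\infty\le C\jb t^{-\f35}$ and
\[
\|N\|_{1,\infty}\le C\big(\|u\|_2^{\f56}\|B\|_2^{\f12}+\|B\|_2^{\f56}\|u\|_2^{\f12}\big)\le C\jb t^{-\f{61}{60}}.
\]
Lemma \ref{heat}(1) with $p=q=\infty$ now gives $\|B(t)\|_\infty\le C\jb t^{-1}$.

Let $t\ge1$ and $0<\eta\le1$. We start Duhamel's formula for $u$ at time $t-\eta$ and use $\|v\otimes v\|_{H^3}\le C\|v\|_\infty\|v\|_{H^3}$. This gives
\[
\|u(t)\|_{H^3}\le C\eta^{-\f32}t^{-\f65}+C\eta^{\f12}\Big(t^{-1}+t^{-\f35}\sup_{t-1\le s\le t}\|u(s)\|_{H^3}\Big).
\]
Taking $\eta=1$, we find $\|u(t)\|_{H^3}\le C\jb t^{-\f35}$. The bracket is therefore $O(t^{-1})$. Taking $\eta=t^{-\f1{10}}$ completes the proof.
\end{proof}

\begin{lemm}\label{Blem}
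The function $b$ has the properties stated in Theorem \ref{thm2}, and \eqref{profB3} holds. For $1\le p,q\le\infty$ and $|\alpha|\le1$,
\begin{equation}\label{Bmixed}
\big\|\nabla^\alpha\big(B(t)-\Gh(t)b\big)\big\|_{p,q}=o\big(t^{-(1-\f1p)-\f{|\alh|}2}\big).
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{Bbounds}
\|\nabla^\alpha B(t)\|_{p,q}\le Ct^{-(1-\f1p)-\f{|\alh|}2},\qquad\|B_3(t)\|_{p,\infty}\le Ct^{-(1-\f1p)-\f12}.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{Ndec}, the integrals defining $b$ converge in $W^{1,1}\cap W^{1,\infty}$. Apply Lemma \ref{heat}(1) and (2) to $B$, and Lemma \ref{heat}(1) to $\p_3B$. This proves \eqref{Bmixed}. By \eqref{duh}, $\int B(t)\,d\xh\to b$ in $L^1(\R)$. Thus \eqref{mean} gives $b_3=0$ and $\int b\,dx_3=0$. Since $\nabla\cdot B=0$,
\[
B_3+\beta\cdot\nh\Gh=-\int_{-\infty}^{x_3}\nh\cdot(\Bh-\Gh b_{\rm h})\,dy_3 .
\]
Hence \eqref{profB3} follows from \eqref{Bmixed} with $q=1$. These limits give \eqref{Bbounds} for large $t$. On bounded subintervals of $[1,\infty)$, it follows from \eqref{duh}, \eqref{Ndec} and Lemma \ref{kernel}(1).
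\end{proof}

\subsection{Asymptotic expansions for the Duhamel terms}

We write $u(t)=e^{t\Delta}u_0+\cI_1(t)+\cI_2(t)$, where
\[
\cI_1(t)=\int_0^{t/2}\Gamma(t-s)*F(s)\,ds,\qquad\cI_2(t)=\int_{t/2}^t\Gamma(t-s)*F(s)\,ds .
\]
Applying the kernel $\Gamma(t)$ to the constant matrix $M$ gives $\Gamma(t)M=\PP(M\nabla G(t))$.

\begin{lemm}\label{I1}
For $1\le p\le\infty$ and $|\alpha|\le1$,
\[
\Big\|\nabla^\alpha\Big(\cI_1(t)-\f{\log t}{8\pi}\Gamma(t)M\Big)\Big\|_p=o(t^{-\gamma}\log t).
\]
\end{lemm}

\begin{proof}
Put $F^*(s)=\Gh(s)^2\,b\otimes b$. Since $\int\Gh(s)^2d\xh=(8\pi s)^{-1}$, we have $\int F^*(s)\,dx=M/(8\pi s)$. By \eqref{start} and \eqref{Bmixed},
\[
\|F(s)-F^*(s)\|_1\le C\|u\|_2^2+C\|B-\Gh b\|_2\big(\|B\|_2+\|\Gh b\|_2\big)=o(s^{-1}).
\]
For $s\le t/2$ we have $\|\nabla^\alpha\Gamma(t-s)\|_p\le Ct^{-\gamma}$. Up to an error $o(t^{-\gamma}\log t)$, we may therefore replace $\cI_1$ by $\int_1^{t/2}\Gamma(t-s)*F^*(s)\,ds$.

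By Lemma \ref{kernel}(2) and $\p_t\Gamma=\Delta\Gamma$,
\[
\big\|\nabla^\alpha\big(\Gamma(t-s,\cdot-y)-\Gamma(t)\big)\big\|_p\le Ct^{-\gamma}\Big(\f st+\f{|\yh|}{\sqrt t}+\min\Big\{1,\f{|y_3|}{\sqrt t}\Big\}\Big).
\]
Integrating against $|F^*(s,y)|$, we get
\[
\Big\|\nabla^\alpha\Big(\Gamma(t-s)*F^*(s)-\f{\Gamma(t)M}{8\pi s}\Big)\Big\|_p\le\f{Ct^{-\gamma}}s\Big(\sqrt{\f st}+\omega(t)\Big),
\]
where $\omega(t)=\int_\R|b|^2\min\{1,|y_3|/\sqrt t\}\,dy_3\to0$. The integral of the right-hand side over $[1,t/2]$ is at most $Ct^{-\gamma}(1+\omega(t)\log t)$. Since $\int_1^{t/2}s^{-1}ds=\log t-\log2$, the lemma follows.
\end{proof}

To treat $\cI_2$ we need the profile of the force $f=\nabla\cdot F=B\cdot\nabla B-u\cdot\nabla u$. Define
\begin{equation}\label{fstar}
f^*(t,x)=\sum_{j=1}^2\p_j\big(\Gh(t,\xh)^2\big)\,\phi^{(j)}(x_3),\qquad\phi^{(j)}=\tfrac12\big(b_j\,b-\beta_j\,b'\big)\in L^1(\R).
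\end{equation}
Note that $f_3^*=0$.

\begin{lemm}\label{force}
We have $\|u\cdot\nabla u\|_{\infty,q}=O(t^{-\f{51}{20}})$ for $q=1,\infty$, and
\[
\|f\|_1=O(t^{-\f32}),\qquad\|f\|_\infty+\|f\|_{\infty,1}=O(t^{-\f52}),\qquad\|f-f^*\|_{\infty,1}=o(t^{-\f52}).
\]
\end{lemm}

\begin{proof}
By \eqref{emb}, \eqref{Ndec} and \eqref{Bbounds}, $\|F\|_{\infty,m}=O(t^{-2})$ for $m=2,\infty$. For these $m$, Duhamel's formula started at $t/2$ gives
\[
\|u(t)\|_{\infty,m}\le Ct^{-\f12}\|u(t/2)\|_2+C\int_{t/2}^t(t-s)^{-\f12}\|F\|_{\infty,m}\,ds=O(t^{-\f32}).
\]
Multiplying by $\|\nabla u\|_{\infty,m}\le C\|u\|_{H^3}$ proves the first claim. Also $\|u\cdot\nabla u\|_1=O(t^{-2})$ by \eqref{Ndec}.

Next write $B\cdot\nabla B=\Bh\cdot\nh B+B_3\p_3B$. By \eqref{Bbounds},
\[
\|B\cdot\nabla B\|_{p,q}\le\|\Bh\|_\infty\|\nh B\|_{p,q}+\|B_3\|_\infty\|\p_3B\|_{p,q}\le Ct^{-(1-\f1p)-\f32}.
\]
This gives the bounds on $f$. Finally, replace the four factors by their profiles $\Gh b_{\rm h}$, $\nh(\Gh b)$, $-\beta\cdot\nh\Gh$ and $\Gh b'$. The result is $f^*$. By \eqref{Bmixed} and \eqref{profB3}, the error in $L^\infty_{\rm h}L^1_{\rm v}$ is $o(t^{-\f52})$.
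\end{proof}

\begin{lemm}\label{I2}
For $1\le p\le\infty$ and $|\alpha|\le1$, we have $\|\nabla^\alpha\cI_2(t)\|_p=o(t^{-\gamma}\log t)$.
\end{lemm}

\begin{proof}
Put $\sigma=t-s$, so that $\Gamma(\sigma)*F=e^{\sigma\Delta}\PP f$. By Lemma \ref{kernel}(2),
\begin{gather*}
\|e^{\sigma\Delta}\PP f\|_1\le C\sigma^{-\f12}\|F\|_1,\qquad\|\nabla e^{\sigma\Delta}\PP f\|_1\le C\sigma^{-\f12}\|f\|_1,\\
\|e^{\sigma\Delta}\PP f\|_\infty\le C\sigma^{-\f12}\|f\|_{\infty,1}.
\end{gather*}
Hence \eqref{L2dec} and Lemma \ref{force} give
\begin{equation}\label{I2easy}
\|\cI_2\|_1=O(t^{-\f12}),\qquad\|\nabla\cI_2\|_1=O(t^{-1}),\qquad\|\cI_2\|_\infty=O(t^{-2}).
\end{equation}
By interpolation, it remains to show that $\|\nabla\cI_2\|_\infty=o(t^{-\f52}\log t)$. We use
\begin{equation}\label{end}
\|\nabla e^{\sigma\Delta}\PP v\|_\infty\le C\min\big\{\sigma^{-\f12}\|v\|_\infty,\ \sigma^{-1}\|v\|_{\infty,1}\big\}.
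\end{equation}
The range $\sigma\le1$ contributes $O(t^{-\f52})$. In the range $1\le\sigma\le t/2$, the difference $f-f^*$ contributes $o(t^{-\f52}\log t)$.

For $f^*$ itself, \eqref{end} is not sufficient. Since $f_3^*=0$, we have $\PP f^*=f^*-\nabla\Delta^{-1}\nh\cdot f^*_{\rm h}$. In every term of $\nabla e^{\sigma\Delta}\PP f^*$ except $\p_3e^{\sigma\Delta}f^*$, one horizontal derivative can therefore be placed on $f^*$. By Lemma \ref{kernel}(2), these terms are bounded by
\[
C\sigma^{-\f12}\|\nh f^*(s)\|_{\infty,1}\le C\sigma^{-\f12}t^{-3},
\]
and they contribute $O(t^{-\f52})$. For the remaining term we integrate in time before taking the supremum in $x$. We have $\int_0^\infty|\p_3\Gv(\sigma,y_3)|\,d\sigma=\f12$ for every $y_3\ne0$. Hence
\begin{align*}
\int_1^{t/2}\big|\p_3e^{\sigma\Delta}f^*(t-\sigma)\big|(x)\,d\sigma
&\le Ct^{-\f52}\sum_{j=1}^2\int_\R\int_0^\infty|\p_3\Gv(\sigma,x_3-y_3)|\,d\sigma\,|\phi^{(j)}(y_3)|\,dy_3\\
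&\le Ct^{-\f52}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By Lemma \ref{kernel}(3), $\|\nabla^\alpha e^{t\Delta}u_0\|_p\le Ct^{-\gamma}$. Lemmas \ref{I1} and \ref{I2} thus give \eqref{profu}. Since
\begin{equation}\label{scale}
\|\nabla^\alpha(\Gamma(t)M)_i\|_p=t^{-\gamma}\|\nabla^\alpha(\Gamma(1)M)_i\|_p,
\end{equation}
we obtain \eqref{decu} for large $t$. On bounded subintervals of $[2,\infty)$, it follows from the $H^3$ bound when $p=\infty$, and from \eqref{duh} and $\|F\|_1+\|f\|_1\le C$ when $p=1$.

The limits \eqref{profB} and \eqref{profB3} and the bound for $\Bh$ are contained in Lemma \ref{Blem}. The inequality $\|B_3\|_p\le\|B_3\|_{p,1}^{1/p}\|B_3\|_{p,\infty}^{1-1/p}$ and \eqref{Bbounds} give the bound for $B_3$. As $b_3=0$, \eqref{Bmixed} gives $\|B_3\|_{p,1}=o(t^{-(1-\f1p)})$, so $\|B_3\|_p=o(t^{-\f32(1-\f1p)})$ if $p<\infty$.

By \eqref{decu} and \eqref{Bbounds} for $t\ge2$, and by \eqref{Ndec} for $t\le2$,
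\begin{equation}\label{Nsharp}
\|N(t)\|_{p,q}\le C\jb t^{-(1-\f1p)-2}\log(2+t),\qquad1\le p,q\le\infty .
\end{equation}
Duhamel's formula started at $t/2$ now gives
\[
\|\nh B_3(t)\|_\infty\le Ct^{-\f12}\|B_3(t/2)\|_\infty+Ct^{-\f52}\log t\le Ct^{-2}.
\]
Interpolation with $\|\nh B_3\|_1\le Ct^{-\f12}$ completes the proof of \eqref{decB}.

By \eqref{profu} and \eqref{scale}, the limit in part (3) exists and equals $\f1{8\pi}\|\nabla^\alpha(\Gamma(1)M)_i\|_p$. Suppose that it vanishes. Taking the Fourier transform, we find
\[
|\xi|^2(M\xi)_i-\xi_i\,(\xi\cdot M\xi)\equiv0 .
\]
The third row and the third column of $M$ are zero. The coefficient of $\xi_3^2$ therefore gives $(M\xi)_i\equiv0$, and then $\xi\cdot M\xi\equiv0$. Hence $\int|b|^2dx_3=\operatorname{tr}M=0$. This proves part (3). \qed

\subsection{Proof of Theorem \ref{thm3}}

The proof rests on a stability lemma that does not require convergence in $\cX$.

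\begin{lemm}\label{stab}
Let $z_0\in\cG$. Let $(z_0^n)$ be bounded in $\cX$, with $z_0^n\to z_0$ in $H^1$. Then $z_0^n\in\cG$ for large $n$, and the corresponding profiles satisfy
\begin{equation}\label{bn}
b^n-b-\int_{\R^2}(B_0^n-B_0)\,d\xh\to0\quad\text{in }L^2(\R).
\end{equation}
\end{lemm}

\begin{proof}
Let $v=z^n-z$. In the notation \eqref{Q} of the Appendix, the nonlinearity in the equation for $v$ is $\cQ(z,v)+\cQ(v,z)+\cQ(v,v)$. We take the $H^1$ inner product with $v$ and use \eqref{cancel}. The first two terms contribute at most $C\|z\|_{H^3}\|v\|_{H^1}^2$. By \eqref{tri}, the third contributes at most $C\|\nabla v\|_2^{\f32}\|\nabla Dv\|_2^{\f32}$. Therefore
\[
\f d{dt}\|v\|_{H^1}^2+\|Dv\|_{H^1}^2\le C\big(\|v\|_{H^1}^2+\|v\|_{H^1}^6\big).
\]
Fix any $T>C_*\sup_n\|z_0^n\|_2^4$. This inequality and Proposition \ref{local} show that $z^n$ exists beyond $T$ for large $n$, and that $z^n\to z$ in $L^\infty(0,T;H^1)$. By Theorem \ref{thm1}, these $z^n$ are global, and they are bounded in $L^\infty(0,\infty;H^1)$ uniformly in $n$.

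Proposition \ref{L2} thus applies to all of them with the same $L$. In particular, the integrals $\int_t^\infty\|N^n\|_{1,2}\,ds$ tend to zero as $t\to\infty$, uniformly in $n$. On each bounded time interval, \eqref{emb} gives $\|N^n-N\|_{1,2}\le C\|v\|_{H^1}\to0$ uniformly. Hence $\int_0^\infty\|N^n-N\|_{1,2}\,ds\to0$, and \eqref{bn} follows from \eqref{defb}.
\end{proof}

Applied to sequences that converge in $\cX$, the lemma shows that $\cG$ is open and that $z_0\mapsto b$ is continuous from $\cG$ to $L^2(\R)$. So the set where $b\not\equiv0$ is open.

To prove density, let $z_0\in\cG$ have $b\equiv0$. Choose $\chi\in C_c^\infty(\R^2)$ with $\int\chi\,d\xh=1$, a nonzero $\zeta\in C_c^\infty(\R)$, and $\eta>0$. Put $u_0^n=u_0$ and
\[
B_0^n=B_0+\eta\Big(n^{-2}\chi\Big(\f{\xh}n\Big)\zeta'(x_3),\ 0,\ -n^{-3}(\p_1\chi)\Big(\f{\xh}n\Big)\zeta(x_3)\Big).
\]
The perturbation is divergence free. Its norm in $\cX$ is at most $C\eta$, uniformly in $n\ge1$, and it tends to zero in every $H^s$. By Lemma \ref{stab}, $z_0^n\in\cG$ for large $n$, and $b^n\to(\eta\zeta',0,0)\ne0$. Since $\eta$ is arbitrary, this proves density. The choice $z_0=0$ gives the last assertion of the theorem. \qed

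\section{Improved estimates and higher order asymptotic expansions}\label{high}

\subsection{A weighted estimate}

In the product $u\cdot\nabla B$ we put the weight on $u$. No weighted bound for $\nabla B$ is then needed.

\begin{lemm}\label{weight}
Under the assumptions of Theorem \ref{thm4}, $\int_0^\infty\||\xh|N\|_{1,q}\,dt<\infty$ for $q=1,\infty$.
\end{lemm}

\begin{proof}
Let $w(x)=\min\{|\xh|,R\}$, so that $w(x)\le w(y)+|\xh-\yh|$. The constants below do not depend on $R$. Put
\begin{gather*}
\Phi=\|wB\|_{1,1}+\|wB\|_{1,\infty},\qquad\Psi=\|wu\|_{\f32,2}+\|wu\|_{\f32,\infty},\\
\lambda(t)=t^{-\f56}\jb t^{\f13},\qquad h(t)=\jb t^{-\f23}\lambda(t),\\
S(t)=\sup_{0<s\le t}\Big(\f{\Phi(s)}{\jb s^{1/2}}+\f{\Psi(s)}{\lambda(s)}\Big),\qquad I(t)=1+\int_0^thS\,ds .
\end{gather*}
Note that $h\in L^1(0,\infty)$ and $h\ge\jb t^{-\f32}$. The estimates of Section \ref{large}, together with the $H^3$ bound for small $t$, give
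\begin{gather*}
\|F\|_{1,q}+\|B\|_\infty\le C\jb t^{-1},\qquad\|\nabla B\|_{3,2q}\le C\jb t^{-\f23}\qquad(1\le q\le\infty),\\
\|u\|_\infty\le C\jb t^{-\f32},\qquad\|\nabla u\|_\infty\le C\jb t^{-2}.
\end{gather*}
By \eqref{duh} and Lemma \ref{kernel}, the unweighted quantities $\|B\|_{1,q}$ and $\|u\|_{\f32,2q}/\lambda$ are bounded on bounded time intervals. Hence $S(t)<\infty$ for each $R$.

For $q=1,\infty$ we have
\begin{equation}\label{wN}
\|wN\|_{1,q}\le\|wu\|_{\f32,2q}\|\nabla B\|_{3,2q}+\|\nabla u\|_\infty\|wB\|_{1,q}\le ChS .
\end{equation}
Also $\|we^{\sigma\Dh}v\|_{1,q}\le\|wv\|_{1,q}+C\sqrt\sigma\|v\|_{1,q}$. Thus \eqref{duh} and \eqref{Ndec} give
\begin{equation}\label{Phi}
\Phi(t)\le C\jb t^{\f12}I(t).
\end{equation}

For the velocity we use $w|\Gamma*F|\le(|x||\Gamma|)*|F|+|\Gamma|*(w|F|)$ and estimate in $L^{3/2}_{\rm h}L^m_{\rm v}$, $m=2,\infty$, by Lemma \ref{kernel}. We measure $F$ and $wB\otimes B$ in $L^1_{\rm h}L^m_{\rm v}$ if $t-s\le1$, and in $L^1$ otherwise. We measure $wu\otimes u$ in $L^{3/2}_{\rm h}L^m_{\rm v}$. With $\kappa(\sigma)=\min\{\sigma^{-\f56},\sigma^{-\f{13}{12}}\}$, the result is
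\begin{align*}
\Psi(t)\le{}&C\lambda(t)+C\int_0^t(t-s)^{-\f7{12}}\jb s^{-1}ds+C\int_0^t\kappa(t-s)\jb s^{-1}\Phi(s)\,ds\\
&+C\int_0^t(t-s)^{-\f12}\jb s^{-\f32}\Psi(s)\,ds .
\end{align*}
The first integral is at most $C\lambda(t)$. By \eqref{Phi}, the second is at most $C\lambda(t)I(t)$. In the third, the range $s\le t/2$ contributes at most $Ct^{-\f12}I(t)\le C\lambda(t)I(t)$. In the range $s\ge t/2$ we have $\lambda(s)\le C\lambda(t)$. Separating $t-s\le\eta$ from $t-s>\eta$, we bound this part by
\[
C\lambda(t)\big(\eta^{\f12}S(t)+\eta^{-\f12}I(t)\big),\qquad0<\eta\le1 .
\]
Since $S$ and $I$ are nondecreasing, we arrive at $S\le C\eta^{\f12}S+C\eta^{-\f12}I$. A small fixed $\eta$ gives $S\le CI$, and Gronwall's inequality gives $S\le C$. We insert this in \eqref{wN} and let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

By Lemma \ref{weight} and \eqref{Nsharp}, Lemma \ref{heat}(3) applies to $B$ with $q=1$ and $q=\infty$. This shows that $c^{(j)}\in L^1\cap L^\infty$. By interpolation, it proves \eqref{second} in every norm $\|\cdot\|_{p,q}$.

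If $b\not\equiv0$, then Theorem \ref{thm2}(3) excludes the bound $O(t^{-\gamma})$. Suppose that $b\equiv0$. The expansion just proved gives $\|B(t)\|_{p,q}=O(t^{-(1-\f1p)-\f12})$. Hence $\|F\|_1$ is integrable in time, and $\|\nabla^\alpha\cI_1\|_p=O(t^{-\gamma})$. Duhamel's formula started at $t/2$ and \eqref{Nsharp} give $\|\nh B\|_{\infty,q}=O(t^{-2})$. Therefore $\|B_3\|_\infty\le C\|\nh B\|_{\infty,1}=O(t^{-2})$, and so $\|B\cdot\nabla B\|_{\infty,q}=O(t^{-3})$.

By Lemma \ref{force}, it follows that $\|f\|_{\infty,q}=O(t^{-\f{51}{20}})$ for $q=1,\infty$. Then \eqref{end} gives $\|\nabla\cI_2\|_\infty=O(t^{-\f52})$. Together with \eqref{I2easy} and interpolation, this yields $\|\nabla^\alpha\cI_2\|_p=O(t^{-\gamma})$. The linear term obeys the same bound. \qed

\section{Conclusion and remarks}\label{con}

For every $z_0\in\cG$, the leading terms of both fields are determined by the single function $b(x_3)$. The magnetic field behaves like $\Gh(t)b$. The velocity behaves like $\f{\log t}{8\pi}\PP(M\nabla G(t))$, so for generic data it decays more slowly than the linear rate by exactly one logarithm. We end with two remarks.

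\begin{itemize}
\item \emph{Second derivatives behave differently.} If $b\not\equiv0$, then for $1\le p\le\infty$ there is $c>0$ such that
\begin{equation}\label{lower}
\f1T\int_T^{2T}\|\Delta u(t)\|_p\,dt\ge cT^{-\f52+\f1p}\quad\text{for large }T.
\end{equation}
For $p>1$ this is incompatible with \eqref{decu} for $|\alpha|=2$.

To prove \eqref{lower}, we may assume by symmetry that $M_{11}>0$. Integration by parts in \eqref{fstar} gives $\int\phi^{(1)}_1dx_3=M_{11}$. The integrable function $\phi^{(1)}_1$ is thus not constant, and there is $\zeta\in C_c^\infty(\R)$ with $\int\phi^{(1)}_1\zeta'\,dx_3\ne0$. Let $\chi=x_1\chi_0$, where $\chi_0\in C_c^\infty(\R^2)$ is radial, nonnegative and nonzero. Then $\int\p_1(\Gh^2)\chi\,d\xh<0$ and $\int\p_2(\Gh^2)\chi\,d\xh=0$. Consider the divergence free field
\[
\psi=\big(\chi(\xh/\sqrt T)\zeta'(x_3),\ 0,\ -T^{-\f12}(\p_1\chi)(\xh/\sqrt T)\zeta(x_3)\big).
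\]
By Lemma \ref{force} and scaling, $\int_T^{2T}(f\,|\,\psi)\,dt=(c_0+o(1))T^{-\f12}$ with $c_0\ne0$. By \eqref{decu}, $(u\,|\,\psi)=O(T^{-1}\log T)$ on $[T,2T]$. Testing the velocity equation with $\psi$ therefore gives
\[
\int_T^{2T}(\Delta u\,|\,\psi)\,dt=-(c_0+o(1))T^{-\f12}.
\]
Since $\|\psi\|_{p'}\le CT^{1-\f1p}$ for the conjugate exponent $p'$, \eqref{lower} follows.

\item \emph{What is not proved.} We do not claim that $\cG=\cX$. For $B_0=0$, this would be global regularity for the 3D Navier--Stokes equations with localized data. We also do not treat the second system of \cite{Li}, which has horizontal viscosity and full magnetic diffusion. Vertical viscosity is used in an essential way in \eqref{U} and in Lemma \ref{H1}.
\end{itemize}

\section{Appendix}

We record the local theory in the form used above. For $z=(u,B)$ and $\tilde z=(\tilde u,\tilde B)$ put
\begin{equation}\label{Q}
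\cQ(z,\tilde z)=\big(u\cdot\nabla\tilde u-B\cdot\nabla\tilde B,\ u\cdot\nabla\tilde B-B\cdot\nabla\tilde u\big).
\end{equation}
If $u$ and $B$ are divergence free, then
\begin{equation}\label{cancel}
(\cQ(z,\tilde z)\,|\,\tilde z)=0 .
\end{equation}
Each monomial of the trilinear form $(\cQ(\cdot,\cdot)\,|\,\cdot)$ contains a velocity factor. We always take that factor as $f_1$ in the following consequence of \eqref{aniso}:
\begin{equation}\label{tri}
\int_{\R^3}|f_1f_2f_3|\,dx\le C\big(\|f_1\|_2\|f_2\|_2\|f_3\|_2\big)^{\f12}\big(\|\p_3f_1\|_2\|\nh f_2\|_2\|\nh f_3\|_2\big)^{\f12}.
\end{equation}

\begin{prop}\label{local}
Let $k\ge2$ and let $z_0\in H^k$ be divergence free. Then \eqref{MHD} has a unique maximal strong solution, and it belongs to $C([0,T^*);H^1)$. If $\int_0^{T^*}\|Dz\|_{H^1}^2dt<\infty$, then $T^*=\infty$, $z\in L^\infty(0,\infty;H^k)$ and $Dz\in L^2(0,\infty;H^k)$.
\end{prop}

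\begin{proof}
Let $2\le m\le k$, and let $\mu$ be a multi-index of length $j$, $1\le j\le m$. By \eqref{cancel}, $(\p^\mu\cQ(z,z)\,|\,\p^\mu z)$ is a sum of integrals of three derivatives of $z$. Their orders are $l$, $j+1-l$ and $j$, with $1\le l\le j$. We apply \eqref{tri}. The velocity factor has order at least one, so the first bracket is at most $C\|Dz\|_{H^{m-1}}\|z\|_{H^m}^2$. The lowest of the three orders is at most $m-1$, so the second bracket is at most $C\|Dz\|_{H^{m-1}}\|Dz\|_{H^m}^2$. Young's inequality gives
\begin{equation}\label{Hm}
\f d{dt}\|z\|_{H^m}^2+\|Dz\|_{H^m}^2\le C_m\|Dz\|_{H^{m-1}}^2\|z\|_{H^m}^2 .
\end{equation}
The right-hand side is at most $C\|z\|_{H^m}^4$, and the same estimate holds for the Friedrichs approximations. The usual compactness argument gives a solution on a time interval that depends only on $\|z_0\|_{H^k}$. The equations give $\p_tz\in L^\infty_tL^2$, so $z$ is continuous in $H^1$.

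The function $(1+|\xi|)^{-1}(1+|\xi_{\rm h}|)^{-1}$ belongs to $L^2(\R^3)$. Hence $\|\nabla z\|_\infty\le C(\|z\|_{H^2}+\|Dz\|_{H^2})$, which is locally square integrable in time. This gives uniqueness by the $L^2$ estimate for differences. It also justifies \eqref{Hm} for the solution itself, by mollification and Friedrichs' commutator lemma.

Suppose that $\int_0^{T^*}\|Dz\|_{H^1}^2dt<\infty$. We apply Gronwall's inequality to \eqref{Hm} for $m=2,\dots,k$ in turn. This bounds $z$ in $L^\infty(0,T^*;H^k)$ and $Dz$ in $L^2(0,T^*;H^k)$. By maximality, $T^*=\infty$.
\end{proof}

\end{document}
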